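\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\RInd}{RInd}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\inv}{inv}

\begin{document}
\title[Singular polynomials for rectangular shapes]{Singular polynomials for rectangular shapes and Littlewood--Richardson coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

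\begin{abstract}
A polynomial with values in an irreducible representation $\tau$ of $S_N$ is singular if all the Dunkl operators annihilate it. When $\tau$ is a single row, Dunkl proved that each isotype occurs at most once among the singular polynomials. We study the case in which $\tau$ is a rectangle with $n$ columns. This is equivalent to the study of singular vectors in the universal affine vertex algebra $V^k(\fsl_n)$, and of invariant vectors in quantum Weyl modules. To partitions $\alpha,\beta,\gamma$ we attach an explicit weight. We prove that for large $n$, at every admissible level, the space of singular vectors of this weight has dimension equal to the Littlewood--Richardson coefficient $c^{\beta}_{\alpha\gamma}$. So every positive integer occurs as a multiplicity. For a fixed singular value with large odd denominator there are multiplicities that grow exponentially with $n$. The proof converts sections of vector bundles on a variety of square-zero matrices of fixed size into invariant cohomology classes for $GL_n$.
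\end{abstract}
\maketitle

\section{Introduction}

The Dunkl operators of the symmetric group $S_N$ deform the partial derivatives, and for most values of their parameter $\kappa$ only the constants are annihilated by all of them. The exceptional values were found by Dunkl, de Jeu and Opdam \cite{DJO}. Dunkl then determined the joint kernel at these values \cite{D1,D2}. The main point of \cite{D2} is a uniqueness theorem: no irreducible representation of $S_N$ occurs twice in the kernel.

The same operators act on polynomials with values in any irreducible $S_N$-module. The scalar case belongs to a Ferrers diagram with one row, and it is the first member of the family of rectangular diagrams. This family has an independent interest. As the number of rows grows, the singular polynomials for rectangles with $n$ columns account for all the singular vectors of the universal affine vertex algebra $V^k(\fsl_n)$. Is such a vector determined, up to a scalar, by its weight? We show that it is not, and that every Littlewood--Richardson coefficient is the dimension of the space of singular vectors of an explicit weight.

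\begin{definition}
Let $\tau$ be a partition of $N$ and $S^\tau$ the corresponding irreducible module. On $\mathcal{P}_\tau=\C[x_1,\ldots,x_N]\otimes S^\tau$ put
\[
\mathcal{D}_i(\kappa)(f\otimes v)=\frac{\partial f}{\partial x_i}\otimes v+\kappa\sum_{j\neq i}\frac{f-(i,j)f}{x_i-x_j}\otimes(i,j)v .
\]
An element of $\mathcal{P}_\tau$ is singular if it is annihilated by $\mathcal{D}_1(\kappa),\ldots,\mathcal{D}_N(\kappa)$.
\end{definition}

The vertex algebra $V^k(\fsl_n)$ is the level $k$ module over $\widehat{\fsl}_n$ induced from the trivial module of $\fsl_n[t]$. A vector in it is singular if it is annihilated by $t\,\fsl_n[t]$ and by the strictly upper triangular matrices. We use the parameters
\begin{equation}\label{params}
\kappa=-\frac{u}{\ell},\qquad k=-n+\frac{\ell}{u},\qquad \ell\geq3,\quad u\geq1,\quad\gcd(u,\ell)=1 .
\end{equation}
The level is \emph{admissible} when $\ell\geq n$. This includes $k=0,1,2,\ldots$.

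A \emph{weight} is a vector $\chi=\sum\chi_i\varepsilon_i\in\Z^n$, and it is \emph{dominant} if it is weakly decreasing. We write $|\chi|$ for the sum of its entries, $\|\chi\|$ for its Euclidean norm and $\chi^+$ for its decreasing rearrangement. The irreducible $GL_n(\C)$-module with highest weight $\chi$ is $V_n(\chi)$, and $2\rho_n=(n-1,n-3,\ldots,1-n)$. The conjugate of a partition $\alpha$ is $\alpha'$. For partitions $\theta,\zeta$ let
\[
[\theta;\zeta]_n=(\theta_1,\theta_2,\ldots,0,\ldots,0,\ldots,-\zeta_2,-\zeta_1)\in\Z^n .
\]
For a dominant weight $\nu$ let
\[
\delta(\nu)=\#\{(i,j):\nu_i>\nu_j\},\qquad \lambda_\ell(\nu)=\ell\nu-\sum_{\nu_i>\nu_j}(\varepsilon_i-\varepsilon_j).
\]
The weight $\lambda_\ell(\nu)$ is dominant when $\ell\geq n$.

\begin{definition}\label{defnu}
Let $\alpha,\beta,\gamma$ be partitions with at most $r$ parts, where $r\geq1$, such that $|\beta|=|\alpha|+|\gamma|$. For $n\geq r+\alpha_1+\beta_1$ let
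\[
\nu_n(\alpha,\beta,\gamma)=\bigl(\gamma+2\rho_r,\ [\alpha';\beta']_{n-r}+2\rho_{n-r}\bigr)^+ .
\]
This is a dominant weight in $\Z^n$ with sum zero.
\end{definition}

\begin{theorem}\label{main}
Fix $r,\alpha,\beta,\gamma$ as in Definition \ref{defnu}, and let $n$ be sufficiently large. Let $\kappa$ and $k$ be given by \eqref{params} with any $\ell\geq n$, and put $\lambda=\lambda_\ell(\nu_n(\alpha,\beta,\gamma))$.
\begin{enumerate}
\item The singular vectors of weight $\lambda$ in $V^k(\fsl_n)$ form a space of dimension $c^\beta_{\alpha\gamma}$.
\item For every $b\geq-\lambda_n$, the isotype $(\lambda+(b^n))'$ occurs exactly $c^\beta_{\alpha\gamma}$ times among the singular polynomials in $\mathcal{P}_{(n^b)}$.
\end{enumerate}
\end{theorem}

In Theorem \ref{main} the denominator of $\kappa$ grows with the rectangle. The next result keeps $\kappa$ fixed, and so it also covers levels that are not admissible.

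\begin{theorem}\label{growth}
There is an integer $n_0$ with the following property. Let $\ell\geq n_0$ be odd, let $n\geq2$, and let $\kappa,k$ be given by \eqref{params}. Then $V^k(\fsl_n)$ has $2^{\lfloor n/n_0\rfloor}$ linearly independent singular vectors of one weight. For large $b$, some isotype occurs $2^{\lfloor n/n_0\rfloor}$ times among the singular polynomials in $\mathcal{P}_{(n^b)}$.
\end{theorem}

Singular polynomials for certain rectangles with two rows were constructed by Dunkl \cite{D3}. For other shapes large multiplicities are already known: Dodge \cite{Dg} and Lyle \cite{Ly} found large spaces of homomorphisms between Specht modules in Rouquier blocks. On the side of vertex algebras, Kac and Wakimoto \cite{KW} found the singular vector that generates the maximal ideal at admissible levels, and Gorelik and Kac \cite{GK} determined when $V^k(\mathfrak g)$ is simple. Generators of the maximal ideal have recently been determined by Jin \cite{J} for $\fsl_n$, and by Jiang, Song and Wu \cite{JSW} for every simple $\mathfrak g$ at noncritical levels. These generators have multiplicity one, except in two families of type $D$ where one of them has multiplicity two. The vectors in Theorem \ref{main} lie much deeper in the module. We know of no earlier pair of independent singular vectors of equal weight in $V^k(\fsl_n)$ at a noncritical level.

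Section 2 passes from both problems to quantum Weyl modules. Section 3 recalls how the work of Arkhipov, Bezrukavnikov and Ginzburg \cite{ABG,B1,B2} expresses invariants of Weyl modules through coherent sheaves on the nilpotent cone. These two sections consist of known results and direct consequences of them; related uses of nilpotent orbits in the study of ideals appear in \cite{CEO,JSW}. Section 4 treats the sheaves supported on square-zero matrices. Section 5 contains the main step, which passes from matrices of a fixed size to matrices of size $n$, and proves Theorem \ref{main}. Theorem \ref{growth} and some consequences are in Section 6. We do not determine all the isotypes for a rectangle, and the proof gives no explicit value of $n_0$.

\section{Weyl modules}

Let $U$ be Lusztig's quantum group of type $A_{n-1}$ over $\C$, at a parameter $q$ such that $q^2$ has order $\ell$. Its Weyl module with highest weight $\lambda$ is denoted by $\Delta(\lambda)$.

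\begin{definition}
For a dominant weight $\lambda$ with $|\lambda|=0$ let $d_\ell(\lambda)=\dim\Hom_U(\C,\Delta(\lambda))$.
\end{definition}

This number can be computed in a $q$-Schur algebra with Hecke parameter $q^2$. By Galois conjugation it depends on $q$ only through $\ell$.

\begin{proposition}\label{compare}
Let $\kappa,k$ be as in \eqref{params}, and let $\lambda$ be dominant with $|\lambda|=0$.
\begin{enumerate}
\item For $b\geq\max(1,-\lambda_n)$ the isotype $(\lambda+(b^n))'$ occurs $d_\ell(\lambda)$ times among the singular polynomials in $\mathcal P_{(n^b)}$.
\item The space of singular vectors of weight $\lambda$ in $V^k(\fsl_n)$ has dimension $d_\ell(\lambda)$.
\item If $\nu$ is dominant with $|\nu|=0$, then $d_\ell(\lambda_\ell(\nu))$ is the same for all $\ell\geq n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The spaces $\mathcal P_\tau$ are the standard modules of the rational Cherednik algebra, and the multiplicity of $\sigma$ among the singular polynomials is $\dim\Hom(\mathcal P_\sigma,\mathcal P_\tau)$. For $\kappa<0$ and $\kappa\notin\frac12+\Z$, Rouquier \cite[Theorem 6.11]{R} gives an equivalence between category $\mathcal O$ and the modules over the $q$-Schur algebra $S(N,N)$. It sends $\mathcal P_\tau$ to $\Delta(\tau)$. Ringel self-duality gives
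\[
\Hom(\Delta(\sigma),\Delta(\tau))\cong\Hom(\Delta(\tau'),\Delta(\sigma')).
\]
If $\sigma'$ and $\tau'$ have at most $n$ parts, the right side can be computed over $S(n,N)$; see \cite[Sections 4.1, 4.2]{Do} for both facts. For $\tau'=(b^n)$ the module $\Delta(\tau')$ is a power of the determinant, and (1) follows.

(2) Let $V^k(\lambda)$ be the affine module induced from $V_n(\lambda)$. The space in question is $\Hom(V^k(\lambda),V^k(0))$. By Fiebig's theorem \cite{F}, a block of category $\mathcal O$ above the critical level depends only on its integral Coxeter system and on the stabilizer of its dominant weight. The equivalences preserve the modules $V^k(\lambda)$ with their Weyl group labels; see \cite[proof of Proposition 3.5]{JSW}. So we may take $u=1$.

The Arkhipov--Soergel duality \cite{S} is a contravariant equivalence between the categories of modules with Weyl filtrations at levels $-n+\ell$ and $-n-\ell$. Combined with the diagram automorphism, it preserves the label $\lambda$. The Kazhdan--Lusztig equivalence \cite{KL} sends $V^{-n-\ell}(\lambda)$ to $\Delta(\lambda)$. This proves (2).

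(3) For $\ell\geq n$ the stabilizer is trivial. Also $\lambda_\ell(\nu)+\rho_n=\ell\nu+w\rho_n$ for a permutation $w$ that depends only on $\nu$. Thus the Weyl group label of $\lambda_\ell(\nu)$ does not depend on $\ell$, and Fiebig's theorem applies again.
\end{proof}

\section{Sheaves on the nilpotent cone}

Let $G=GL_n(\C)$, let $B$ be the upper triangular subgroup, $\fn$ the space of strictly upper triangular matrices, and $\cN$ the variety of nilpotent matrices. The coordinate function $x_{ij}$ has weight $\varepsilon_j-\varepsilon_i$. Put $\iota=(1,2,\ldots,n)$ and
\[
\inv(\chi)=\#\{i<j:\chi_i>\chi_j\},\qquad\asc(\chi)=\#\{i<j:\chi_i<\chi_j\}.
\]

We use Bott's theorem in the following form. Let $Q\supset B$ be a parabolic subgroup, and let $V$ be an irreducible module of its Levi factor with \emph{lowest} weight $\chi$. Then $\RInd_Q^GV=0$ if $\chi+\iota$ has a repeated entry. Otherwise it is irreducible and lies in degree $\inv(\chi+\iota)$; its lowest weight is obtained by sorting $\chi+\iota$ increasingly and subtracting $\iota$. In particular
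\begin{equation}\label{bott}
H^i(Q,V)=\begin{cases}\C&\text{if $\chi+\iota$ is a permutation of $\iota$ and }i=\inv(\chi+\iota),\\0&\text{otherwise.}\end{cases}
\end{equation}

We work in the bounded derived category of finitely generated, graded, $G$-equivariant $\C[\cN]$-modules, where the $x_{ij}$ have degree one. The part of degree $m$ in the $j$-th cohomology of $F$ is $H^j(F)_m$. The operation that raises degrees by one is denoted by $z$.

\begin{definition}
For $\chi\in\Z^n$ let $A(\chi)=\RInd_B^G(\C[\fn]\otimes\C_\chi)$. This is the direct image of a line bundle $\mathcal L_\chi$ under the Springer map $\pi:G\times_B\fn\to\cN$.
\end{definition}

For an orbit $O\subset\cN$ put $a(O)=\frac12\operatorname{codim}O$. An object $F$ is \emph{perverse} if, for every $O$, the complex $i_O^*F$ lies in degrees $\leq a(O)$ and $i_O^!F$ lies in degrees $\geq a(O)$. Grothendieck duality exchanges the two conditions. The first implies that $H^j(F)$ vanishes near $O$ for $j>a(O)$. The second implies that the local cohomology of $F$ along $\overline O$ vanishes in degrees below $a(O)$.

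The following facts are due to Bezrukavnikov \cite{B1}; see \cite{A2} for the graded version. They also hold for Levi subgroups of $G$.
\begin{itemize}
\item[(P1)] The perverse objects form the heart of a $t$-structure, and they have finite length. The simple objects are the $IC(O,E)$, where $E$ is an irreducible equivariant bundle on $O$. The object $IC(O,E)$ is supported on $\overline O$, restricts to $E[-a(O)]$, and satisfies both inequalities strictly on the boundary. These properties characterize it.
\item[(P2)] Every $A(\chi)$ is perverse. The two halves of the $t$-structure are generated under extensions by the objects $z^mA(\chi)[i]$ with $i\geq0$ and with $i\leq0$ respectively.
\item[(P3)] For dominant $\nu$ the object $A(\nu)$ has a unique simple quotient $L(\nu)$. Its other composition factors have the form $z^mL(\mu)$ with $\|\mu\|<\|\nu\|$. The objects $z^mL(\nu)$ list the simple objects without repetition.
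\end{itemize}

Say that $F$ has \emph{leading weight} $\xi$ if, in the Grothendieck group, $[F]-[A(\xi)]$ is a combination of classes $z^m[A(\chi)]$ with $\|\chi\|<\|\xi\|$. By (P3), $L(\nu)$ has leading weight $\nu$.

\begin{lemma}\label{leading}
If $F$ is perverse with leading weight $\xi$, then $z^{-\asc(\xi)}L(\xi^+)$ is a composition factor of $F$. The remaining factors are of the form $z^mL(\mu)$ with $\|\mu\|<\|\xi\|$.
\end{lemma}

\begin{proof}
Suppose $\chi_i>\chi_{i+1}$. Put $\epsilon=\varepsilon_i-\varepsilon_{i+1}$, and let $\bar\chi$ be $\chi$ with these two entries exchanged. The hyperplane $x_{i,i+1}=0$ in $\fn$ is stable under a minimal parabolic subgroup. Hence, by Bott's theorem, the class $[A(\chi)]-z[A(\chi-\epsilon)]$ changes sign when $\chi$ is replaced by $\bar\chi+\epsilon$, and it is zero if $\chi_i-\chi_{i+1}=1$. In that case $\chi-\epsilon=\bar\chi$. In all other cases $\chi-\epsilon$ and $\bar\chi+\epsilon$ are shorter than $\chi$. So $[A(\chi)]\equiv z[A(\bar\chi)]$ modulo terms of smaller norm. Sort $\xi$ in $\asc(\xi)$ steps and use (P3).
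\end{proof}

Let $Q\supset B$ be a parabolic subgroup with Levi factor $K$ and nilradical $\fm$. Let $\cN_K$ be the nilpotent cone of $K$, and put $X=\cN_K+\fm$. For an object $F$ on $\cN_K$ define
\[
I_Q(F)=\RInd_Q^G\bigl(\C[X]\otimes_{\C[\cN_K]}F\bigr).
\]

\begin{lemma}\label{induction}
The functor $I_Q$ sends the object $A(\chi)$ for $K$ to the object $A(\chi)$ for $G$. It is exact for the perverse $t$-structures, and it preserves leading weights.
\end{lemma}

\begin{proof}
The map $Q\times_B\fn\to X$ is the pullback of the Springer map of $K$ along the flat projection $X\to\cN_K$. Base change and induction in stages give the first statement. The other two follow from it and (P2).
\end{proof}

\begin{proposition}\label{coherent}
Let $\nu$ be dominant with $|\nu|=0$, and put
\[
E(\nu)=\bigoplus_m H^{\delta(\nu)-2m}(A(\nu))^G_m .
\]
Then $d_\ell(\lambda_\ell(\nu))=\dim E(\nu)$ for all $\ell\geq n$. The quotient map $A(\nu)\to L(\nu)$ is injective on $E(\nu)$.
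\end{proposition}

\begin{proof}
By Proposition \ref{compare}(3) we may take $\ell$ to be an odd prime greater than $n$, and $q$ of order $\ell$. There is a triangulated functor $\Psi$ from graded $PGL_n$-equivariant complexes on $G\times_B\fn$ to the derived category of $U$-modules \cite{ABG} (see also \cite[Section 3]{B2}). It sends $\mathcal L_\chi$ to the complex induced from the character $\ell\chi$ of the quantum Borel subalgebra, and there are natural isomorphisms
\[
\Hom(\C,\Psi(\mathcal F)[i])\cong\bigoplus_{j+2m=i}H^j(R\pi_*\mathcal F)^G_m .
\]
Kempf's vanishing theorem and Serre duality \cite{An} give $\Psi(\mathcal L_\nu)=\Delta(\lambda_\ell(\nu))[-\delta(\nu)]$. This proves the first claim.

The second comes from \cite[Sections 2, 3]{B2}. The line bundle $\mathcal L_\nu$ is a standard object for the exotic $t$-structure; let $\mathcal E$ be its simple quotient. Up to the shift by $\delta(\nu)$, the functor $\Psi$ carries $\mathcal L_\nu\to\mathcal E$ to the inclusion of $\Delta(\lambda_\ell(\nu))$ in the tilting module with the same highest weight. Therefore $A(\nu)\to R\pi_*\mathcal E$ is injective on $E(\nu)$. The functor $R\pi_*$ is $t$-exact, and it sends a simple exotic sheaf to a simple perverse object or to zero. So this map factors through $L(\nu)$.
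\end{proof}

\section{The square-zero case}

Fix $r\geq1$ and suppose $s=n-2r\geq0$. Let $O_r$ be the orbit of matrices $x$ of rank $r$ with $x^2=0$. Its boundary is $\overline{O_{r-1}}$, and
\[
a_n:=a(O_r)=\binom n2-r(n-r),\qquad a(O_{r-1})=a_n+s+1 .
\]
Let $P\supset B$ be the parabolic subgroup with Levi factor $GL_r\times GL_{n-r}$ and nilradical $\fu$. This Levi factor has $a_n$ positive roots. The space $G\times_P\fu$ is the cotangent bundle of a Grassmannian. It maps onto $\overline{O_r}$, and the map is an isomorphism over $O_r$. The reductive part of the stabilizer of a point of $O_r$ is $GL_r\times GL_s$, embedded in the Levi factor by $(g,g')\mapsto(g,\operatorname{diag}(g',g))$.

\begin{definition}
For dominant $\gamma\in\Z^r$ and $\eta\in\Z^{n-r}$ let
\[
\cM(\gamma,\eta)=\RInd_P^G\bigl(\C[\fu]\otimes V_r(\gamma)\otimes V_{n-r}(\eta)\bigr)[-a_n].
\]
\end{definition}

\begin{lemma}\label{koszul}
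The object $\cM(\gamma,\eta)$ is perverse, it is supported on $\overline{O_r}$, and it has leading weight $\xi=(\gamma+2\rho_r,\eta+2\rho_{n-r})$.
\end{lemma}

\begin{proof}
It is obtained by applying $I_P$ to a perverse object supported at the origin, so it is perverse. The statement on the support is clear. By Bott's theorem for the Levi factor it equals $\RInd_B^G(\C[\fu]\otimes\C_\xi)$. The Koszul resolution of $\C[\fu]$ over $\C[\fn]$ gives
\[
[\cM(\gamma,\eta)]=\sum_J(-z)^{\#J}\Bigl[A\Bigl(\xi-\sum_{\epsilon\in J}\epsilon\Bigr)\Bigr],
\]
where $J$ runs over the sets of positive roots of the Levi factor. Put $\varrho=(\rho_r,\rho_{n-r})$. The vector $\omega=\varrho-\sum_J\epsilon$ is a weight of the irreducible module with highest weight $\varrho$, so $\|\omega\|\leq\|\varrho\|$. The vector $\xi-\varrho$ is strictly dominant for the Levi factor, so $(\xi-\varrho,\omega)<(\xi-\varrho,\varrho)$ if $J\neq\emptyset$. Hence $\|\xi-\varrho+\omega\|<\|\xi\|$ for such $J$.
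\end{proof}

The first assertion of the next proposition contains a special case of the Lusztig--Vogan bijection, which was computed for $GL_n$ by Achar \cite{A1}. We give a direct proof because we need the whole graded module.

\begin{proposition}\label{simple}
Suppose $|\gamma_i|\leq s$ for all $i$, and let $\xi=(\gamma+2\rho_r,2\rho_{n-r})$. Then $L(\xi^+)=z^{\asc(\xi)}M[-a_n]$ for a torsion-free $\C[\overline{O_r}]$-module $M$, and
\begin{equation}\label{types}
M_d=\bigoplus_{\theta,\zeta:\ |\theta|=d}\Hom_{GL_r}\bigl(V_r(\theta),V_r(\zeta)\otimes V_r(\gamma)\bigr)\otimes V_n([\theta;\zeta]_n).
\end{equation}
Here $\theta$ and $\zeta$ run over partitions with at most $r$ parts.
\end{proposition}

\begin{proof}
By the Cauchy formula $\C[\fu]_d=\bigoplus_{|\theta|=d}V_r(\theta)^*\otimes V_{n-r}(\theta)$, and the unipotent radical of $P$ acts trivially. A constituent $V_r(\zeta)^*$ of $V_r(\theta)^*\otimes V_r(\gamma)$ has $\zeta_r\geq\theta_r-\gamma_1\geq-s$. The module $V_r(\zeta)^*\otimes V_{n-r}(\theta)$ has lowest weight
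\[
\chi=(-\zeta_1,\ldots,-\zeta_r,0^s,\theta_r,\ldots,\theta_1).
\]
If $\zeta_r<0$, the entries of $\chi+\iota$ in positions $r$ and $r-\zeta_r$ are equal, and the constituent contributes nothing. If $\zeta_r\geq0$, it contributes $V_n([\theta;\zeta]_n)$ in cohomological degree zero. Thus $\cM(\gamma,0)=M[-a_n]$, with $M$ as in \eqref{types}. The module $M$ consists of the sections of a vector bundle on $G\times_P\fu$, so it is torsion-free.

The canonical bundle of $G\times_P\fu$ is trivial. So, up to grading, the Grothendieck dual of $\cM(\gamma,0)$ is the corresponding object for $V_r(\gamma)^*$. By the same calculation it also lies in the single degree $a_n$. Both perversity inequalities are therefore strict on the boundary. The restriction to $O_r$ is irreducible, so $\cM(\gamma,0)$ is simple by (P1). Lemmas \ref{leading} and \ref{koszul} identify it.
\end{proof}

\begin{corollary}\label{onto}
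In the situation of Proposition \ref{simple} there is an integer $h\geq0$ such that the map
\[
\Hom_G\bigl(V_n([\theta;\zeta]_n),H^{a_n}(A(\xi^+))\bigr)\longrightarrow\Hom_G\bigl(V_n([\theta;\zeta]_n),H^{a_n}(L(\xi^+))\bigr)
\]
is surjective whenever $\theta,\zeta$ have at most $r$ parts and $\theta_r,\zeta_r\geq h$.
\end{corollary}

\begin{proof}
The kernel $F$ of $A(\xi^+)\to L(\xi^+)$ is perverse. The cokernel $C$ of the induced map on $H^{a_n}$ embeds in $H^{a_n+1}(F)$, which vanishes near $O_r$. As $C$ is a quotient of $M$, it is supported on $\overline{O_{r-1}}$.

Let $f$ be the lower left $r\times r$ minor. It vanishes on $\overline{O_{r-1}}$, so $f^hC=0$ for some $h$. It does not vanish identically on $O_r$, so it acts injectively on $M$. It is a highest weight vector of weight $[1^r;1^r]_n$. Multiplication by $f^h$ therefore embeds the space of highest weight vectors in $M$ of weight $[\theta-(h^r);\zeta-(h^r)]_n$ into the space of those of weight $[\theta;\zeta]_n$. By \eqref{types} the two spaces have the same dimension. So the second space lies in $f^hM$, and it maps to zero in $C$. Complete reducibility finishes the proof.
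\end{proof}

The following result is needed only for the upper bound in Theorem \ref{main}.

\begin{proposition}\label{vanish}
Fix $r,\alpha,\beta,\gamma$ as in Definition \ref{defnu}, and let $\nu=\nu_n(\alpha,\beta,\gamma)$. If $n$ is sufficiently large, then $H^j(L(\nu))^G=0$ for $j<a_n+|\alpha|+|\beta|$.
\end{proposition}

\begin{proof}
Assume $s\geq|\alpha|+|\beta|$, and ignore the grading. By Lemmas \ref{leading} and \ref{koszul}, $L(\nu)$ is a composition factor of $\cM(\gamma,[\alpha';\beta']_{n-r})$. So it is supported on $\overline{O_r}$. Its local cohomology along $\overline{O_{r-1}}$ vanishes in degrees $\leq a_n+s$. Hence $H^j(L(\nu))$ embeds in $H^j(O_r,L(\nu)|_{O_r})$ for the values of $j$ in question.

We may thus assume $L(\nu)=IC(O_r,E)$. Here $E$ is a constituent of the restriction of $V_r(\gamma)\otimes V_{n-r}([\alpha';\beta']_{n-r})$ to $GL_r\times GL_s$. It has the form
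\[
E=V_r(\tilde\gamma)\otimes V_s([\tilde\alpha';\tilde\beta']_s),\qquad\tilde\alpha\subset\alpha,\quad\tilde\beta\subset\beta,
\]
where $\tilde\gamma$ lies in a finite set that does not depend on $n$. Then $IC(O_r,E)$ is also a composition factor of $\cM(\tilde\gamma,[\tilde\alpha';\tilde\beta']_{n-r})$. If $\tilde\xi$ is the leading weight of that object, then $\|\nu\|\leq\|\tilde\xi\|$. But as $n\to\infty$,
\[
\|\nu\|^2-\|\tilde\xi\|^2=2n\bigl(|\alpha|+|\beta|-|\tilde\alpha|-|\tilde\beta|\bigr)+O(1).
\]
So $\tilde\alpha=\alpha$ and $\tilde\beta=\beta$ for large $n$.

Let $\mathfrak z$ be the Lie algebra of the unipotent radical of the stabilizer. Then $H^i(O_r,E)^G$ is a subquotient of $(\Lambda^i\mathfrak z^*\otimes E)^{GL_s}$. As a $GL_s$-module, $\mathfrak z$ is a sum of copies of $\C$, $\C^s$ and $(\C^s)^*$. So the absolute values of the entries of a weight of $\Lambda^i\mathfrak z$ add up to at most $i$. The invariants therefore vanish for $i<|\alpha|+|\beta|$.
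\end{proof}

\section{The general case}

Fix $r,\alpha,\beta,\gamma$ as in Definition \ref{defnu}. We treat the two parities of $n$ separately. Choose $t\geq2r+\gamma_1$ of the given parity, and put
\[
\xi=(\gamma+2\rho_r,2\rho_{t-r}),\qquad\mu=\xi^+\in\Z^t .
\]
We apply Proposition \ref{simple} and Corollary \ref{onto} to $GL_t$, and we let $M$ and $h$ be the module and the integer that they provide. Neither depends on $n$. Suppose that
\[
n=t+2p,\qquad p\geq h+\max(\alpha_1,\beta_1).
\]
All entries of $\mu$ have absolute value at most $t-r-1$. It follows that the weight $\nu=\nu_n(\alpha,\beta,\gamma)$ has $\mu$ in its $t$ middle positions, and that its outer entries are
\begin{equation}\label{outer}
\nu_i=n-r+1-2i+\alpha_i',\qquad\nu_{n+1-i}=-(n-r+1-2i)-\beta_i'\qquad(1\leq i\leq p).
\end{equation}
Define partitions and integers by
\begin{gather*}
\theta=(p-\alpha_r,\ldots,p-\alpha_1),\qquad\zeta=(p-\beta_r,\ldots,p-\beta_1),\\
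i_0=\binom n2-\binom t2-|\theta|-|\zeta|,\qquad j_0=i_0+a_t,\qquad m_0=|\theta|+\asc(\xi).
\end{gather*}

\begin{lemma}\label{degrees}
We have $j_0=a_n+|\alpha|+|\beta|$ and $j_0+2m_0=\delta(\nu)$.
\end{lemma}

\begin{proof}
The first equation follows from $|\theta|+|\zeta|=r(n-t)-|\alpha|-|\beta|$.

Let $y$ be an entry of $\gamma+2\rho_r$. Suppose that $g$ entries of $2\rho_{t-r}$ are greater than $y$, that $e$ are equal to $y$, and that $g'$ are smaller. Since $|y|<t-r$ we have $g'-g=y$. Therefore $2g+e+y=t-r$. The only equal pairs of entries in $\nu$ are those counted by the numbers $e$. Summing over $y$ gives
\[
2\asc(\xi)+\binom n2-\delta(\nu)+|\gamma|=r(t-r).
\]
Since $|\theta|-|\zeta|=|\gamma|$, this is the second equation.
\end{proof}

Let $Q\supset B$ be the parabolic subgroup with Levi factor $K=GL_1^p\times GL_t\times GL_1^p$, and let $\fm$ be its nilradical. The outer entries \eqref{outer} define a character $\psi$ of $K$. For an object $F$ on the nilpotent cone of $GL_t$ write $I(F)=I_Q(F\otimes\psi)$, so that $I(A(\mu))=A(\nu)$. The inclusion $\C[\cN_K]\subset\C[X]$ gives a natural map
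\[
\phi_F:H^j(Q,F\otimes\psi)\longrightarrow H^j\bigl(Q,\C[X]\otimes_{\C[\cN_K]}F\otimes\psi\bigr)=H^j(I(F))^G .
\]
On the left the unipotent radical of $Q$ acts trivially on $F$. The next lemma shows that the left side singles out one representation of $GL_t$.

\begin{lemma}\label{select}
There is a natural isomorphism of graded spaces
\[
H^j(Q,F\otimes\psi)\cong\Hom_{GL_t}\bigl(V_t([\theta;\zeta]_t),H^{j-i_0}(F)\bigr).
\]
\end{lemma}

\begin{proof}
Rational $GL_t$-modules are semisimple, so it suffices to apply \eqref{bott} to $V\otimes\psi$ with $V$ irreducible. Put $c=p+t-r$. The first $p$ entries of $\nu+\iota$ are the decreasing numbers $n-r+1-i+\alpha_i'$. By \cite[I.(1.7)]{M} they fill the interval $[c+1,n]$, except for the $r$ values
\[
n-r+i-\alpha_i\qquad(1\leq i\leq r).
\]
In the same way the last $p$ entries are decreasing, and they fill $[1,p+r]$ except for the values $r+1-i+\beta_i$. To obtain a permutation $w$ of $\iota$, the middle positions must contain these $2r$ values and the interval $[p+r+1,c]$, in increasing order. This holds exactly when the lowest weight of $V$ is
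\[
(-\zeta_1,\ldots,-\zeta_r,0^{t-2r},\theta_r,\ldots,\theta_1).
\]

It remains to count the inversions of $w$. There are none among the middle positions. The value $n-r+i-\alpha_i$ exceeds $p-\alpha_i$ of the first $p$ entries, and $r+1-i+\beta_i$ is smaller than $p-\beta_i$ of the last $p$ entries. All other pairs are inversions. Hence $\inv(w)=i_0$.
\end{proof}

\begin{lemma}\label{transfer}
The map $\phi_{L(\mu)}$ is an isomorphism, for every $j$, in all degrees $m\leq m_0$.
\end{lemma}

\begin{proof}
Filter $\C[X]\otimes_{\C[\cN_K]}M$ by the degree in the coordinates of $\fm$. This filtration is stable under $Q$. Its quotients are $S^d(\fm^*)\otimes M$, and the term $d=0$ is the submodule that defines $\phi$. By Proposition \ref{simple} it is enough to prove
\begin{equation}\label{zero}
H^\bullet\bigl(Q,S^d(\fm^*)\otimes V_t([\tilde\theta;\tilde\zeta]_t)\otimes\psi\bigr)=0\qquad\text{if }1\leq d\leq|\theta|-|\tilde\theta|,
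\end{equation}
where $\tilde\theta,\tilde\zeta$ are partitions with at most $r$ parts.

Let $v$ be the sum of $\iota$ and the lowest weight of $V_t([\tilde\theta;\tilde\zeta]_t)\otimes\psi$. The lowest weight of any constituent of the tensor product in \eqref{zero} is $v-\iota+\omega$ for a weight $\omega$ of $S^d(\fm^*)$. Such an $\omega$ is a sum of $d$ vectors $\varepsilon_j-\varepsilon_i$, where $i<j$ and where $i,j$ are not both middle positions. If \eqref{zero} fails, then by \eqref{bott} some $\tilde w=v+\omega$ is a permutation of $\iota$.

Let $c$ and $w$ be as in the previous proof. Consider the sets
\[
S=\{i:\tilde w_i>c\},\qquad S_0=\{1,\ldots,p\}\cup\{c+1,\ldots,c+r\}=\{i:w_i>c\}.
\]
Both have $p+r$ elements, and $\sum_S\tilde w_i=\sum_{S_0}w_i$. The entries of $v$ are greater than $c$ on $S_0$ and at most $c$ elsewhere. So $\sum_Sv_i\leq\sum_{S_0}v_i$, with equality only for $S=S_0$. Consequently
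\[
d\ \geq\ \sum_{i\in S}\omega_i\ =\ \sum_{i\in S}(\tilde w_i-v_i)\ \geq\ \sum_{i\in S_0}(w_i-v_i)\ =\ |\theta|-|\tilde\theta|\ \geq\ d .
\]
Equality holds throughout. Thus $S=S_0$, and every summand $\varepsilon_j-\varepsilon_i$ of $\omega$ has $i\notin S_0$ and $j\in S_0$. This forces $p<i<j\leq p+t$, so $i$ and $j$ are both middle positions. As $d\geq1$, we have a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{compare} and \ref{coherent} we must show that $\dim E(\nu)=c^\beta_{\alpha\gamma}$.

We have $V_r(\theta)=V_r(\alpha)^*\otimes\det^p$ and $V_r(\zeta)=V_r(\beta)^*\otimes\det^p$. By \eqref{types}, the module $V_t([\theta;\zeta]_t)$ occurs in $M$ only in degree $|\theta|$, with multiplicity
\[
\dim\Hom_{GL_r}\bigl(V_r(\beta),V_r(\alpha)\otimes V_r(\gamma)\bigr)=c^\beta_{\alpha\gamma}.
\]
Lemmas \ref{select} and \ref{transfer} now give
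\begin{equation}\label{target}
\dim H^{j_0}(I(L(\mu)))^G_{m_0}=c^\beta_{\alpha\gamma},\qquad H^\bullet(I(L(\mu)))^G_m=0\quad\text{for }m<m_0 .
\end{equation}
The map $A(\mu)\to L(\mu)$ induces a commutative square
\[
\begin{array}{ccc}
H^{j_0}(Q,A(\mu)\otimes\psi)_{m_0}&\longrightarrow&H^{j_0}(A(\nu))^G_{m_0}\\[2pt]
\downarrow&&\downarrow\\[2pt]
H^{j_0}(Q,L(\mu)\otimes\psi)_{m_0}&\longrightarrow&H^{j_0}(I(L(\mu)))^G_{m_0}.
\end{array}
\]
Since $\theta_r,\zeta_r\geq h$, the left arrow is surjective by Corollary \ref{onto} and Lemma \ref{select}. The bottom arrow is an isomorphism. So the right arrow is surjective. By Lemma \ref{degrees} its source is the part $E(\nu)_{m_0}$ of $E(\nu)$ in degree $m_0$. This proves $\dim E(\nu)\geq c^\beta_{\alpha\gamma}$.

By Lemma \ref{induction}, the map $A(\nu)\to I(L(\mu))$ is an epimorphism of perverse objects. Its target has leading weight $\nu$, so it is not zero. By (P3) the map $A(\nu)\to L(\nu)$ factors through it. Proposition \ref{coherent} then shows that $E(\nu)$ embeds both in $H^\bullet(I(L(\mu)))^G$ and in $H^\bullet(L(\nu))^G$. The first embedding and \eqref{target} give
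\[
\dim E(\nu)_{m_0}=c^\beta_{\alpha\gamma},\qquad E(\nu)_m=0\quad\text{for }m<m_0 .
\]
For $m>m_0$ the space $E(\nu)_m$ lies in cohomological degree $\delta(\nu)-2m<j_0=a_n+|\alpha|+|\beta|$. For large $n$ it vanishes, by the second embedding and Proposition \ref{vanish}.
\end{proof}

\begin{example}\label{two}
Take $r=3$, $\alpha=\gamma=(2,1)$ and $\beta=(3,2,1)$, so that $c^\beta_{\alpha\gamma}=2$. For large even $n$,
\begin{multline*}
\nu=(n-2,\,n-5,\,n-8,\,n-10,\ldots,6,4,4,2,1,0,-2,-2,-4,\ldots\\
\ldots,10-n,\,7-n,\,4-n,\,1-n),
\end{multline*}
where the dots stand for consecutive even numbers. At every admissible level the singular vectors of weight $\lambda_\ell(\nu)$ form a space of dimension two.
\end{example}

\section{Concluding remarks}

Theorem \ref{main} requires $\ell\geq n$. To pass to large $n$ with $\ell$ fixed we combine weights by the following rule.

\begin{proposition}\label{product}
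Let $\ell\geq3$ be odd and $n=n_1+n_2$. Let $\lambda^i\in\Z^{n_i}$ be dominant weights with sum zero, and put $\varpi=(n_2^{\,n_1},(-n_1)^{n_2})$. If $\lambda=(\lambda^1,\lambda^2)+(\ell-1)\varpi$ is dominant, then
\[
d_\ell(\lambda)=d_\ell(\lambda^1)\,d_\ell(\lambda^2).
\]
\end{proposition}

\begin{proof}
Take $q$ of order $\ell$, and let $U^+$ be the positive part of $U$. The complex induced from the character $\lambda+2\rho_n$ of the quantum Borel subalgebra is $\Delta(\lambda)[-\binom n2]$ \cite{An}. So for a finite-dimensional $U$-module $Y$, Frobenius reciprocity gives
\begin{equation}\label{tor}
\Ext_U^{i-\binom n2}(Y,\Delta(\lambda))\cong\bigl(\Tor_i^{U^+}(\C,Y)_{\lambda+2\rho_n}\bigr)^*.
\end{equation}
The same formula holds for the Levi subalgebra $U_K$ of type $GL_{n_1}\times GL_{n_2}$. Its number of positive roots is $\binom n2-e$, where $e=n_1n_2$.

Call the sum of the first $n_1$ entries of a weight its \emph{depth}. There are $e$ roots of depth one, and their sum is $\varpi$. Choose a PBW basis of divided powers in which these roots come first. The monomials in these roots span a subalgebra $R$. The algebra $U^+$ is a free left $R$-module, and $\C\otimes_RU^+=U_K^+$. Thus there is a change of rings spectral sequence
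\[
E^2_{ij}=\Tor_i^{U_K^+}(\C,H_j)\Longrightarrow\Tor^{U^+}_{i+j}(\C,\C),\qquad H_j=\Tor_j^R(\C,\C).
\]
The parabolic subalgebra $RU_K$ is also free over $R$, with $\C\otimes_RRU_K=U_K$. Resolving $\C$ over it shows that the action of $U_K^+$ on $H_j$ extends to $U_K$. The part of $H_j$ of any given depth is a finite-dimensional $U_K$-module.

The PBW filtration of $R$ (see \cite{DK}) has as its associated graded algebra a $q$-commuting tensor product of $e$ copies of $\C[E]/(E^\ell)\otimes\C[E^{(\ell)}]$. For one copy, a class in $\Tor_j$ has depth at most $\ell j$. Equality holds only for the unit and for the class of $E^{(\ell)}$ in $\Tor_1$. Hence, in depth $\ell e$, we have $H_j=0$ for $j<e$, while $H_e$ has dimension at most one and weight $\ell\varpi$.

This part of $H_e$ is not zero. Indeed the quantum Frobenius map $U^+\to U(\fn)$ has a section \cite[Section 35.1]{Lu}, and both maps preserve the ideals spanned by the elements of positive depth. So the top exterior power of the classical nilradical is a retract of $H_e=\Tor_e^{U^+}(U_K^+,\C)$.

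The weight $\lambda+2\rho_n=(\lambda^1+2\rho_{n_1},\lambda^2+2\rho_{n_2})+\ell\varpi$ has depth $\ell e$. In this weight $E^2_{ij}=0$ for $j<e$. By \eqref{tor} for $U_K$ it also vanishes for $i<\binom n2-e$. So the only term of total degree $\binom n2$ is the one with $j=e$, and no differential enters or leaves it. It is dual to the space of $U_K$-invariants in $\Delta(\lambda^1)\otimes\Delta(\lambda^2)$. Now apply \eqref{tor} with $Y=\C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
Call $\lambda\in\Z^n$ \emph{small} if $|\lambda_i|\leq(\ell-1)(n-1)$ for all $i$. Suppose that $\lambda^1,\lambda^2$ in Proposition \ref{product} are small. Then the first $n_1$ entries of $\lambda$ are at least $(\ell-1)(n_2-n_1+1)$, and the others are at most $(\ell-1)(n_2-n_1-1)$. So $\lambda$ is dominant, and it is again small.

Let $n_0$ be a value of $n$ for which Example \ref{two} holds. For $\ell\geq n_0$ the weight $\lambda_\ell(\nu)$ of that example is small, and $d_\ell(\lambda_\ell(\nu))=2$. The zero weight in $\Z^1$ is small, and it has $d_\ell=1$. Combine $\lfloor n/n_0\rfloor$ copies of the first weight with enough copies of the second, and apply Proposition \ref{compare}.
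\end{proof}

In the scalar case the submodules of $\mathcal P_{(N)}$ over the rational Cherednik algebra form a finite chain. This was suggested at the end of \cite{D2}, and a proof is in \cite{ES}. For rectangles, even the submodules generated by a single irreducible module of singular polynomials can move in families.

\begin{corollary}
In the situation of Theorem \ref{main} suppose $c=c^\beta_{\alpha\gamma}\geq2$. Then $V^k(\fsl_n)$ has a family of distinct ideals indexed by $\mathbb P^{c-1}(\C)$, each generated by one singular vector of weight $\lambda$. Likewise $\mathcal P_{(n^b)}$ has such a family of submodules, each generated by one irreducible $S_N$-module of singular polynomials.
\end{corollary}

\begin{proof}
Each of these submodules determines its generating space, which is its component of lowest degree.
\end{proof}

There is also a consequence in positive characteristic.

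\begin{corollary}
Let $\ell\geq n_0$ be prime. For every $n\geq 2$ the algebraic group $SL_n$ in characteristic $\ell$ has a Weyl module whose space of invariants has dimension at least $2^{\lfloor n/n_0\rfloor}$.
\end{corollary}

\begin{proof}
The invariants of a Weyl module are the vectors of weight zero that are annihilated by all divided powers of the simple root vectors. For $q$ of order $\ell$ they form the kernel of a matrix with entries in $\Z[q]$. Reduction modulo the prime ideal $(1-q)$ gives the corresponding matrix in characteristic $\ell$, and it cannot increase the rank.
\end{proof}

Three questions remain open here. The integer $h$ in Corollary \ref{onto} comes from the Nullstellensatz; a bound for it would make $n_0$ explicit. Theorem \ref{growth} says nothing about small denominators. Finally, Theorem \ref{main} treats the weights obtained by merging $[\alpha';\beta']_{n-r}+2\rho_{n-r}$ with a weight $\gamma+2\rho_r$. It would be interesting to find the multiplicity when $\gamma+2\rho_r$ is replaced by an arbitrary dominant weight of $GL_r$.

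\end{document}
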